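\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\D}{{\mathbb D}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bla}{\langle\!\langle}
\newcommand{\bra}{\rangle\!\rangle}
\newcommand{\blq}{[\![}
\newcommand{\brq}{]\!]}

\begin{document}

\title{Precontact groupoids by parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Vitagliano's theorem that precontact
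groupoid structures on a source-simply connected Lie groupoid correspond
bijectively to Dirac-Jacobi structures on its Lie algebroid. On a suitable
subbundle of the omni-Lie algebroid over the groupoid, the Dorfman bracket is a
flat connection along the source fibers. Parallel transport of one section from
the units yields the precontact form. The only integration result used is that a
flat bundle over a simply connected manifold has trivial holonomy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every Dirac structure is a Lie algebroid, and the integrable ones come from
presymplectic groupoids \cite{BCWZ}. Dirac-Jacobi structures are the
corresponding objects in contact geometry. They were introduced by Wade \cite{W}
on the trivial line bundle. On an arbitrary line bundle $L$, Vitagliano \cite{V}
defines them as Dirac structures in the omni-Lie algebroid $\D L$ of Chen and Liu
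\cite{CL}. His integration theorem \cite[Theorem 10.11]{V} concerns a
source-simply connected Lie groupoid $\Gg\rightrightarrows M$ of dimension
$2\dim M+1$. It says that differentiation is a bijection from precontact groupoid
structures on $\Gg$ to Dirac-Jacobi structures on the Lie algebroid of $\Gg$.

The difficult step is the construction of the precontact form $\theta$ on $\Gg$.
For trivial $L$, Iglesias and Wade \cite{IW} pass to a Dirac structure on
$M\times\mathbb R$ and apply \cite{BCWZ}, where the form is obtained by reduction
from a path space. For general $L$, Vitagliano converts the Dirac-Jacobi
structure into a Spencer operator and applies the integration theorem of Crainic,
Salazar and Struchiner \cite{CSS}, which is proved by means of jet groupoids. The
most economical proof of the latter theorem known to us is the one that grew out
of \cite{BCO,BC} and is carried out with coefficients in \cite{DE}; see also
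\cite[Section 2]{CMS}. It treats $\theta$ as a cocycle on an auxiliary groupoid
$T\Gg\oplus t^*L^*$. One has to identify the Lie algebroid of that groupoid,
compute its brackets on linear and core sections, match the cocycle condition
with the Spencer equations, integrate the cocycle, and check that the result is a
differential form.

In this paper we construct $\theta$ directly on $\Gg$, and all of these steps
disappear. By right translation, a Dirac-Jacobi structure gives an involutive
subbundle $R\subset\D(t^*L)$ covering the source foliation. Let $\one$ be the
identity derivation of $t^*L$. The equation to be solved for $\theta$ turns out
to be
\[
\blq(\one,-\theta),r\brq=0\quad\text{for all }r\in\Gamma(R).
\]
Solutions lie in a subbundle $E\subset R^\perp$ on which the anchor vanishes.
Bracketing with $R$ is an ordinary connection in $E$ along the source fibers,
and the Jacobi identity says that it is flat. So the equation is solved by
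parallel transport.

Several ingredients are borrowed. Replacing a precontact form by a $2$-cocycle on
the Atiyah algebroid is the point of view of \cite{V}; see also \cite{VW}.
Parallel transport along source fibers is the classical way to prove Lie's second
theorem for groupoids \cite{MX,MM}. That the Dorfman bracket induces a flat
connection in $R^\perp/R$ is familiar from the reduction of Courant algebroids
\cite{BCG,Z,BCMZ}. Our test for multiplicativity, Lemma \ref{lem:mult}, is a
version of a known one; compare \cite[Section 3]{BCWZ}, \cite{BD} and
\cite[Lemma 10.9]{V}. What appears to be new is the construction of $\theta$ from
the flat bundle $E$, in Proposition \ref{prop:key}. The theorems of \cite{CSS,DE}
also cover forms of higher degree and more general coefficients, which we do not
consider.

Section \ref{sec:rem} recalls the calculus of derivations of a line bundle.
Section \ref{sec:par} contains the construction, for an arbitrary submersion with
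a section. In Section \ref{sec:int} we apply it to the source map and obtain the
integration theorem (Theorem \ref{theor:int}).

\subsection*{Notation and conventions}
Simply connected spaces are understood to be connected. The manifold of arrows of
a Lie groupoid need not be Hausdorff, but the base and the source fibers are. All
our differential operators are local, and identities between sections are meant
to hold for local sections.

\section{Reminder on the omni-Lie algebroid}\label{sec:rem}

Let $L\to M$ be a line bundle. Its Atiyah algebroid $DL$ has as sections the
derivations of $L$, and as anchor the symbol $\sigma:DL\to TM$. The kernel of
$\sigma$ is spanned by the identity operator $\one$. Since $DL$ acts on $L$, the
spaces $\Omega^k_L=\Gamma(\wedge^k(DL)^*\otimes L)$ carry the usual Cartan
calculus $d_D$, $i_\Delta$, $\Ll_\Delta$. We write
$J^1L=\operatorname{Hom}(DL,L)$, and we use $\sigma$ to identify $T^*M\otimes L$
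with the annihilator of $\one$ in $J^1L$.

The operator $\one$ commutes with all derivations, so
\begin{equation}\label{eq:one}
i_\one d_D+d_Di_\one=\Ll_\one=\id .
\end{equation}
Hence $d_D$ is injective on $\Gamma(L)$, and the formulas
\begin{equation}\label{eq:theta}
\omega=-d_D\theta,\qquad\theta=-i_\one\omega
\end{equation}
are mutually inverse bijections between $L$-valued $1$-forms $\theta$ on $M$,
called \emph{precontact forms}, and $2$-cocycles $\omega\in\Omega^2_L$. For a
$2$-cocycle $\omega$, the identity $i_{[\Delta,\square]}=[\Ll_\Delta,i_\square]$
reads
\begin{equation}\label{eq:graph}
i_{[\Delta,\square]}\omega=\Ll_\Delta i_\square\omega-i_\square d_Di_\Delta\omega .
\end{equation}

A morphism of line bundles $F:L\to L'$, over any smooth map, is \emph{regular} if
it is invertible on fibers. It induces a map $F_*:DL\to DL'$ preserving $\one$,
and a cochain map $F^*:\Omega^\bullet_{L'}\to\Omega^\bullet_L$. If $\Delta$ is
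$F$-related to $\Delta'$, then $i_\Delta F^*=F^*i_{\Delta'}$ and
$\Ll_\Delta F^*=F^*\Ll_{\Delta'}$.

The \emph{omni-Lie algebroid} is $\D L=DL\oplus J^1L$. For $a=(\Delta,\varphi)$
and $b=(\square,\psi)$, its anchor, pairing and Dorfman bracket are
\begin{gather*}
\rho(a)=\sigma(\Delta),\qquad\bla a,b\bra=\psi(\Delta)+\varphi(\square),\\
\blq a,b\brq=\big([\Delta,\square],\ \Ll_\Delta\psi-i_\square d_D\varphi\big).
\end{gather*}
They satisfy the standard identities
\begin{align}
\blq a,b\brq+\blq b,a\brq&=(0,d_D\bla a,b\bra),\label{eq:skew}\\
\blq a,fb\brq&=f\blq a,b\brq+\rho(a)(f)\,b,\label{eq:leib}\\
\Delta\bla b,c\bra&=\bla\blq a,b\brq,c\bra+\bla b,\blq a,c\brq\bra,\label{eq:inv}\\
\blq a,\blq b,c\brq\brq&=\blq\blq a,b\brq,c\brq+\blq b,\blq a,c\brq\brq.\label{eq:jac}
\end{align}
The first two are Cartan's formula and the Leibniz rule. For the last two, write
$\blq a,-\brq$ as the sum of the Lie derivative along $\Delta$ and the map
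$(\square,\psi)\mapsto(0,-i_\square d_D\varphi)$. The former is a derivation of
the pairing and of the bracket. The latter is skew-adjoint, and is a derivation
of the bracket by \eqref{eq:graph}.

\begin{definition}[\cite{V}]
A \emph{Dirac-Jacobi structure} on $L$ is a maximal isotropic subbundle of $\D L$
whose sections are closed under $\blq-,-\brq$. A \emph{Dirac-Jacobi Lie algebroid
structure} on a Lie algebroid $A\to M$ consists of a line bundle $L\to M$ and a
Lie algebroid isomorphism from $A$ to a Dirac-Jacobi structure on $L$.
\end{definition}

We call a vector bundle map $(\nabla,\mu):A\to\D L$ a \emph{homomorphism} if it
preserves anchors and brackets. This means that $\nabla$ is a representation of
$A$ in $L$ and that
\begin{equation}\label{eq:IM}
\mu([\alpha,\beta])=\Ll_{\nabla_\alpha}\mu(\beta)-i_{\nabla_\beta}d_D\mu(\alpha),
\qquad\alpha,\beta\in\Gamma(A).
\end{equation}

\begin{remark}\label{rem:iso}
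The image of a homomorphism is isotropic, by \eqref{eq:skew} and the injectivity
of $d_D$ on $\Gamma(L)$. An isotropic subbundle of $\D L$ is maximal exactly when
its rank is $\rk DL=\dim M+1$. So, if $\rk A=\dim M+1$, a Dirac-Jacobi Lie
algebroid structure on $A$ is just a line bundle $L$ with an injective
homomorphism $A\to\D L$.
\end{remark}

\section{Precontact forms by parallel transport}\label{sec:par}

Throughout this section $p:N\to B$ is a submersion with connected Hausdorff
fibers, and $u:B\to N$ is a section of $p$. We fix a line bundle $L\to B$, put
$\ell=p^*L$, and keep the letters $p,u$ for the induced regular morphisms between
$\ell$ and $L$. Let
\[
V=\ker p_*\subset D\ell
\]
be the bundle of derivations that annihilate all sections $p^*\lambda$. The
symbol is a Lie algebroid isomorphism $V\to\ker dp$. We begin with two standard
facts.

\begin{lemma}\label{lem:transport}
Suppose that the fibers of $p$ are simply connected, and let $E\to N$ be a vector
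bundle with a flat $\ker dp$-connection. Every section of $E|_{u(B)}$ extends
uniquely to a parallel section of $E$.
\end{lemma}

\begin{proof}
On each fiber of $p$ there is a unique parallel extension $e$, so only smoothness
is in question. Take a small chart $U\times W$, with $W$ a ball, in which $p$ is
the projection to $U$. Transporting a frame from $U\times\{0\}$ along the rays of
$W$ gives a smooth parallel frame, in which the components of $e$ are functions
on $U$. Thus, if $e$ is smooth along one local section of $p$ through a point of
$\{x\}\times W$, it is smooth near all of $\{x\}\times W$. It follows that the
set of points of $p^{-1}(x)$ near which $e$ is smooth is open and closed in
$p^{-1}(x)$, and contains $u(x)$.
\end{proof}

\begin{lemma}\label{lem:unique}
If a $2$-cocycle $\omega\in\Omega^2_\ell$ satisfies $u^*\omega=0$ and
$i_X\omega=0$ for all $X\in\Gamma(V)$, then $\omega=0$.
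\end{lemma}

\begin{proof}
The form $\theta=-i_\one\omega$ satisfies $u^*\theta=0$, $i_X\theta=0$ and
$\Ll_X\theta=-i_X\omega=0$. The claim is local on $B$, so we may trivialize $L$.
Then $\theta$ is an ordinary basic $1$-form. The fibers being connected,
$\theta=p^*\eta$ for some $\eta$, and $\eta=u^*\theta=0$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
Suppose that the fibers of $p$ are simply connected. Let $\phi:V\to J^1\ell$ be a
vector bundle map such that
\[
r:V\to\D\ell,\qquad r_X=(X,\phi(X)),
\]
is a homomorphism. Then there is a unique $2$-cocycle $\omega\in\Omega^2_\ell$
with
\begin{equation}\label{eq:cauchy}
u^*\omega=0,\qquad i_X\omega=\phi(X)\quad\text{for all }X\in\Gamma(V).
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness is Lemma \ref{lem:unique}. For existence, put
\[
K=\langle\one\rangle\oplus(T^*N\otimes\ell)\subset\D\ell,\qquad
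E=\{e\in K:\bla e,r_X\bra=0\text{ for all }X\in V\}.
\]
Thus $E$ is the kernel of a vector bundle map $K\to V^*\otimes\ell$. On
$T^*N\otimes\ell$ this map is restriction to $\ker dp\simeq V$. So it is onto,
and $E$ is a vector bundle. We claim that
\[
\nabla^E_Xe:=\blq r_X,e\brq,\qquad X\in\Gamma(V),\ e\in\Gamma(E),
\]
is a flat $V$-connection in $E$.

\emph{It takes values in $E$.} For $e=(f\one,\psi)$ we have
\begin{equation}\label{eq:conn}
\nabla^E_Xe=\big(\sigma(X)(f)\,\one,\ \Ll_X\psi-f\,i_\one d_D\phi(X)\big).
\end{equation}
This lies in $K$, because $i_\one$ kills $\psi$, commutes with $\Ll_X$ and
squares to zero. It lies in $E$ because, by \eqref{eq:inv},
$\bla\nabla^E_Xe,r_Y\bra=-\bla e,r_{[X,Y]}\bra=0$.

\emph{It is a connection.} The Leibniz rule in $e$ is \eqref{eq:leib}. By
\eqref{eq:skew} we have $\nabla^E_Xe=-\blq e,r_X\brq$. This is
$C^\infty(N)$-linear in $X$ by \eqref{eq:leib}, since $\rho(e)=0$.

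\emph{It is flat.} This is \eqref{eq:jac} for $r_X$, $r_Y$ and $e$.

Along $u(B)$ we have $TN=du(TB)\oplus\ker dp$, and the condition
$(\one,\psi)\in E$ prescribes exactly the restriction of
$\psi\in T^*N\otimes\ell$ to $\ker dp$. So $E|_{u(B)}$ has a unique section
$(\one,\psi)$ with $\psi$ vanishing on $du(TB)$. By Lemma \ref{lem:transport} it
extends to a parallel section $e=(f\one,-\theta)$ of $E$. By \eqref{eq:conn}, $f$
is constant on the fibers, so $f=1$. Put $\omega=-d_D\theta$. From $u^*\theta=0$
we get $u^*\omega=0$. Finally, by \eqref{eq:one},
\[
0=\blq e,r_X\brq=\big(0,\ \Ll_\one\phi(X)+i_Xd_D\theta\big)
=\big(0,\ \phi(X)-i_X\omega\big).\qedhere
\]
\end{proof}

\section{Integration to precontact groupoids}\label{sec:int}

Let $\Gg\rightrightarrows M$ be a Lie groupoid with structure maps $s,t,u,m$. We
write $\pr_1,\pr_2$ for the projections of $\Gg_2=\{(g,h):s(g)=t(h)\}$. The Lie
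algebroid of $\Gg$ is $A=\ker ds|_M$, and $\alpha^r$ is the right invariant
vector field extending $\alpha\in\Gamma(A)$.

Suppose that a line bundle $L\to M$ carries a representation of $\Gg$. Equip
$\Gg$ with the line bundle $\ell=t^*L$, and $\Gg_2$ with $\pr_1^*\ell$. The maps
above lift to regular morphisms, denoted by the same letters. For
$v\in L_{t(g)}$,
\begin{gather*}
t(g,v)=v,\qquad s(g,v)=g^{-1}v,\\
m(g,h,v)=(gh,v),\qquad\pr_1(g,h,v)=(g,v),\qquad\pr_2(g,h,v)=(h,g^{-1}v),
\end{gather*}
and $u$ is the inclusion of $L=\ell|_M$. The lifts satisfy $s\circ u=t\circ u=\id$
and
\begin{equation}\label{eq:simp}
t\circ m=t\circ\pr_1,\qquad s\circ m=s\circ\pr_2,\qquad s\circ\pr_1=t\circ\pr_2 .
\end{equation}
A form $\theta\in\Omega^1(\Gg,\ell)$ is \emph{multiplicative} if
$m^*\theta=\pr_1^*\theta+\pr_2^*\theta$. This is the definition of \cite{CSS,V},
the action of $\Gg$ being built into $\pr_2^*$. By \eqref{eq:theta}, it is
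equivalent to the same identity for $\omega=-d_D\theta$.

The morphism $s$ identifies $\ell$ with $s^*L$, so Section \ref{sec:par} applies
with $p=s$ and $V=\ker s_*$. The inverse of $\sigma:V\to\ker ds$ is a flat
$\ker ds$-connection $\nabla^\Gg$ in $\ell$. Its parallel sections are the
sections $g\mapsto g\lambda_{s(g)}$, with $\lambda\in\Gamma(L)$. Hence, for a
curve $g(z)$ in a source fiber and $\nu\in\Gamma(\ell)$,
\[
\nabla^\Gg_{\dot g(0)}\nu=\frac{d}{dz}\Big|_{z=0}g(0)\,g(z)^{-1}\nu_{g(z)} .
\]
Put $\widehat\alpha=\nabla^\Gg_{\alpha^r}$. These derivations span
$V\simeq t^*A$, and $[\widehat\alpha,\widehat\beta]=\widehat{[\alpha,\beta]}$.
Take $\nu=t^*\lambda$ and $g(z)=h(z)g$, where $h(z)$ is a curve in
$s^{-1}(t(g))$ with initial velocity $\alpha_{t(g)}$. The right hand side above
becomes $\frac{d}{dz}|_{z=0}\,h(z)^{-1}\lambda_{t(h(z))}$, which is the formula
defining the induced representation $\nabla$ of $A$ in $L$. Thus
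\begin{equation}\label{eq:related}
\nabla^\Gg_{\alpha^r}(t^*\lambda)=t^*(\nabla_\alpha\lambda),
\end{equation}
that is, $\widehat\alpha$ is $t$-related to $\nabla_\alpha$.

\begin{definition}[\cite{V}]
Let $\dim\Gg=2\dim M+1$. A \emph{precontact groupoid structure} on $\Gg$ consists
of a representation of $\Gg$ in a line bundle $L$ and a multiplicative form
$\theta\in\Omega^1(\Gg,t^*L)$ such that, with $\omega=-d_D\theta$,
\begin{equation}\label{eq:nondeg}
\{\alpha\in A:\nabla^\Gg_\alpha\in\ker t_*\cap\ker\omega\}=0 .
\end{equation}
\end{definition}

The following lemma is well known, and we include its proof.

\begin{lemma}\label{lem:rep}
If $\Gg$ is $s$-simply connected, every representation $\nabla$ of $A$ in $L$ is
induced by a unique representation of $\Gg$.
\end{lemma}

\begin{proof}
Read \eqref{eq:related} as the definition of a $\ker ds$-connection in $t^*L$. It
is flat and right invariant. In a representation inducing $\nabla$, an arrow $g$
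must act as the parallel transport $P_g:L_{s(g)}\to L_{t(g)}$ from the unit
$s(g)$ to $g$. Conversely, $P_g$ is smooth in $g$ by Lemma \ref{lem:transport}.
By right invariance it is also the transport from $h$ to $gh$, so
$P_{gh}=P_gP_h$. Thus $P$ is a representation. Its connection $\nabla^\Gg$ is the
one we started from, so it induces $\nabla$.
\end{proof}

To a $2$-cocycle $\omega\in\Omega^2_\ell$ we attach the vector bundle map
\[
\mu_\omega:A\to J^1L,\qquad\mu_\omega(\alpha)=u^*(i_{\widehat\alpha}\omega).
\]

\begin{lemma}\label{lem:mult}
Let $\Gg$ be $s$-connected. A $2$-cocycle $\omega\in\Omega^2_\ell$ is
multiplicative if and only if $u^*\omega=0$ and
$i_{\widehat\alpha}\omega=t^*\mu_\omega(\alpha)$ for all $\alpha\in\Gamma(A)$.
\end{lemma}

\begin{proof}
Consider the $2$-cocycle $\Xi=m^*\omega-\pr_1^*\omega-\pr_2^*\omega$. The fibers
of the submersion $\pr_2$ are copies of source fibers, and $\pr_2$ has the
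section $\iota(h)=(t(h),h)$, with lift $\iota(h,v)=(t(h),h,v)$. Since
$m\circ\iota=\pr_2\circ\iota=\id$ and $\pr_1\circ\iota=u\circ t$,
\begin{equation}\label{eq:Xi1}
\iota^*\Xi=-t^*u^*\omega .
\end{equation}
Let $\widetilde\alpha$ be the section of $\ker(\pr_2)_*$ with symbol
$(\alpha^r,0)$. Such sections span $\ker(\pr_2)_*$. The images of
$\widetilde\alpha$ under $m_*$ and $(\pr_1)_*$ have symbol $\alpha^r$, and they
lie in $\ker s_*$ by \eqref{eq:simp}. So $\widetilde\alpha$ is both $m$-related
and $\pr_1$-related to $\widehat\alpha$, and
\begin{equation}\label{eq:Xi2}
i_{\widetilde\alpha}\Xi=m^*(i_{\widehat\alpha}\omega)-\pr_1^*(i_{\widehat\alpha}\omega).
\end{equation}
If $\Xi=0$, then \eqref{eq:Xi1} gives $u^*\omega=0$, and applying $\iota^*$ to
\eqref{eq:Xi2} gives $i_{\widehat\alpha}\omega=t^*\mu_\omega(\alpha)$.
Conversely, under these two conditions the right hand sides of \eqref{eq:Xi1} and
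\eqref{eq:Xi2} vanish, the latter because $t\circ m=t\circ\pr_1$. Then $\Xi=0$ by
Lemma \ref{lem:unique}, applied to $\pr_2$ and $\iota$.
\end{proof}

We can now prove the integration theorem. Its second assertion is
\cite[Theorem 10.11]{V}.

\begin{theorem}\label{theor:int}
Let $\Gg\rightrightarrows M$ be an $s$-simply connected Lie groupoid with Lie
algebroid $A$. To a representation of $\Gg$ in a line bundle $L$ and a
multiplicative form $\theta\in\Omega^1(\Gg,t^*L)$ assign
\[
(\nabla,\mu_\omega):A\to\D L,\qquad\omega=-d_D\theta .
\]
For every $L$, this is a bijection from such pairs to homomorphisms $A\to\D L$.
If $\dim\Gg=2\dim M+1$, it restricts to a bijection from precontact groupoid
structures on $\Gg$ to Dirac-Jacobi Lie algebroid structures on $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rep} we may fix the representation of $\Gg$, and with it
$\nabla$. Any vector bundle map $\mu:A\to J^1L$ determines vector bundle maps
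$\phi:V\to J^1\ell$ and $r:V\to\D\ell$ by
\[
\phi(\widehat\alpha)=t^*\mu(\alpha),\qquad r_X=(X,\phi(X)).
\]
We first check that \emph{$(\nabla,\mu)$ is a homomorphism if and only if $r$
is}. Put $T(X,Y)=\blq r_X,r_Y\brq-r_{[X,Y]}$. By \eqref{eq:related},
\begin{align*}
\bla r_{\widehat\alpha},r_{\widehat\beta}\bra
&=t^*\bla(\nabla_\alpha,\mu(\alpha)),(\nabla_\beta,\mu(\beta))\bra,\\
T(\widehat\alpha,\widehat\beta)
&=\big(0,\ t^*\big(\Ll_{\nabla_\alpha}\mu(\beta)-i_{\nabla_\beta}d_D\mu(\alpha)
-\mu([\alpha,\beta])\big)\big).
\end{align*}
So $T=0$ implies \eqref{eq:IM}. Conversely, assume \eqref{eq:IM}. By Remark
\ref{rem:iso} and the first line, the image of $r$ is isotropic. Hence $T$ is
skew-symmetric and $C^\infty(\Gg)$-bilinear, by \eqref{eq:skew} and
\eqref{eq:leib}. It vanishes on the spanning sections $\widehat\alpha$, so $T=0$.

Let $\omega$ be a multiplicative $2$-cocycle and take $\mu=\mu_\omega$. Then
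$\phi(X)=i_X\omega$ by Lemma \ref{lem:mult}. So $r$ is a homomorphism by
\eqref{eq:graph}, and therefore so is $(\nabla,\mu_\omega)$.

Conversely, let $(\nabla,\mu)$ be a homomorphism. By Lemma \ref{lem:mult} and
$t\circ u=\id$, a $2$-cocycle $\omega$ is multiplicative with $\mu_\omega=\mu$ if
and only if it solves \eqref{eq:cauchy}. By Proposition \ref{prop:key} there is
exactly one solution. This proves the first assertion.

Finally, for $\alpha\in A_x$ we have $t_*\nabla^\Gg_\alpha=\nabla_\alpha$ and
$\omega(\nabla^\Gg_\alpha,-)=t^*\mu_\omega(\alpha)$, and $t^*$ is injective on
fibers. So the left hand side of \eqref{eq:nondeg} is the kernel of
$(\nabla,\mu_\omega)$. If $\dim\Gg=2\dim M+1$, then $\rk A=\dim M+1$, and the
second assertion follows from Remark \ref{rem:iso}.
\end{proof}

\begin{remark}
The bijection is the one considered in \cite{V}. There it is described through
the Spencer operator of $\theta$,
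\[
\mathcal D(\alpha)=u^*(\Ll_{\widehat\alpha}\theta),\qquad
l(\alpha)=u^*(i_{\alpha^r}\theta),
\]
and the $J^1L$-component of the map $A\to\D L$ is
$j^1l(\alpha)-\mathcal D(\alpha)$. Since $j^1=d_D$ on $\Gamma(L)$, Cartan's
formula gives
\[
j^1l(\alpha)-\mathcal D(\alpha)=-u^*(i_{\widehat\alpha}d_D\theta)=\mu_\omega(\alpha).
\]
\end{remark}

\end{document}
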